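\documentclass[preprint,aps,12pt,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\def\ts{\tilde\sigma}
\def\half{\tfrac12}

\begin{document}

\title{Dual Conformal Symmetry of the Ten-Dimensional Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The color-ordered tree amplitudes of ten-dimensional super Yang-Mills theory are known to be
annihilated by a dual conformal generator. We show that this identity is the plane-wave expansion of
an exact symmetry of the nonlinear superspace constraints. The symmetry is cubic in the covariant
derivatives and holds for every solution in any associative algebra, including matrices of finite
size. We obtain the finite transformation law of the amplitudes, including the inversion, and show
that one generator survives the insertion of a graviton. We then answer a question of Caron-Huot and
O'Connell about arbitrary gauge groups. Commuting first-order generators of the usual type exist for
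the color-dressed $n$-point amplitude if and only if the gauge algebra obeys no multilinear Lie
identity of degree $n-1$. For SU($N$) they exist when $n\leq 2N+1$ and cannot exist when $n\geq4N$;
for SU(2) they exist precisely when $n\leq5$.
\end{abstract}

\maketitle

\section{Introduction}

Dual conformal symmetry acts on the region momenta of a planar amplitude rather than on spacetime.
It was discovered in four-dimensional $\mathcal N=4$ super Yang-Mills
theory~\cite{DHSS,AldayMaldacena,DHKS}, proved at tree level by on-shell recursion~\cite{BHT}, and
recognised as part of a Yangian~\cite{DHP}. It does not depend on ordinary conformal invariance.
Caron-Huot and O'Connell~\cite{CO} constructed a special conformal generator in ten dimensions and
proved that it annihilates all color-ordered tree amplitudes. In six dimensions Dennen and
Huang~\cite{DennenHuang} established the finite inversion law conjectured in~\cite{Bern6d}, for
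trees and for planar cuts; see also~\cite{Huang,PSV}.

These higher-dimensional results concern on-shell amplitudes in the trivial background, and rest on
an induction over BCFW diagrams. The closest result beyond the S-matrix is due to Beisert, Garus and
Rosso~\cite{BGR}. They showed that the field equations and the action of the planar
four-dimensional theory are Yangian invariant, with generators that act bilocally on ordered
products of fields.

In this paper we show that the ten-dimensional field equations themselves have a dual conformal
symmetry, and that in superspace it is an ordinary transformation obeying the Leibniz rule. The
field equations are equivalent to the constraint $\{\theta^a,\theta^b\}=2X^{ab}$ on the spinor and
vector covariant derivatives. The symmetry, with vector parameter $v$, is
\begin{equation}
\delta\theta^a=\tfrac14\,X^{ab}\,v_{bc}\,\theta^c . \label{main}
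\end{equation}
No choice of background, perturbative expansion or planar limit is involved. Applying
\eqref{main} to one family of solutions, the superpositions of plane waves, gives the theorem
of~\cite{CO}. We then go beyond that theorem in two further ways. We find the transformation of the
amplitudes under every finite element of the conformal group, and we show that one generator remains
a symmetry of single-trace amplitudes with a supergravity state.

Our other main result concerns the gauge group. The construction of~\cite{CO} assumes at least as
many colors as particles, and that paper ends by asking for either an extension to arbitrary gauge
groups or a proof that none exists. We settle this for generators of the usual type, which are
commuting first-order operators that vary the momenta quadratically. The answer depends only on the
polynomial identities of the gauge algebra. For SU($N$) the generators exist up to at least $2N+1$
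particles, but every simple group loses them at a finite multiplicity.

Section~\ref{sec:derivatives} recalls the operator form of the field equations and explains how
amplitudes are read off from triangular solutions. Section~\ref{sec:symmetries} proves that
\eqref{main} is a symmetry and works out its consequences. Section~\ref{sec:groups} treats general
gauge groups, and section~\ref{sec:discussion} discusses what remains open. Two technical arguments
are deferred to appendices.

\section{Covariant Derivatives}
\label{sec:derivatives}

Our conventions are those of~\cite{CO}. The matrices $\sigma^\mu_{ab}$ and $\ts^{\mu ab}$, with
$a=1,\ldots,16$, are symmetric and obey
$\sigma^\mu\ts^\nu+\sigma^\nu\ts^\mu=2\eta^{\mu\nu}$. Momenta, region momenta and covariant
derivatives are identified with matrices with upper indices, as in $x^{ab}=x_\mu\ts^{\mu ab}$. The
parameters $v,w$ of the symmetry carry lower indices, $v_{ab}=v_\mu\sigma^\mu_{ab}$. Juxtaposition
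denotes the matrix product and a dot denotes the Lorentz product. The Clifford algebra gives
\begin{equation}
\ts^\mu v\,\ts^\nu+\ts^\nu v\,\ts^\mu
=2\left(v^\mu\ts^\nu+v^\nu\ts^\mu-\eta^{\mu\nu}\,v\cdot\ts\right). \label{triple}
\end{equation}

\subsection{The constraints}

Let $\theta^a$ be odd elements of an associative superalgebra such that
\begin{equation}
\{\theta^a,\theta^b\}=2X^{ab}=2X_\mu\ts^{\mu ab}. \label{constraint}
\end{equation}
This defines $X_\mu$, and requires the five-form part of the anticommutator to vanish. We write
$Q^af$ for the graded commutator of $\theta^a$ with $f$. The Jacobi identity implies
\begin{equation}
Q^aX^{bc}+Q^bX^{ca}+Q^cX^{ab}=0,\qquad \{Q^a,Q^b\}f=2[X^{ab},f]. \label{jacobi}
\end{equation}

We use the standard equivalence between \eqref{constraint} and the field
equations~\cite{Witten,HarnadShnider}, whose algebraic form is Proposition~1
of~\cite{MovshevSchwarz}. In one direction, \eqref{constraint} implies that there is a gluino
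$\psi_a$ with
\begin{gather}
Q^aX^\mu=(\ts^\mu\psi)^a,\qquad
Q^a\psi_b=-\half(\sigma^\mu\ts^\nu)_b{}^a\,[X_\mu,X_\nu], \label{susy}\\
\ts^\mu[X_\mu,\psi]=0,\qquad [X_\mu,[X^\mu,X^\nu]]+\psi\,\ts^\nu\psi=0. \label{eom}
\end{gather}
In the other direction, every solution of \eqref{eom} lifts to a solution of \eqref{constraint} on
a superspace with sixteen Grassmann coordinates $\zeta_a$:
\begin{equation}
\theta^a=\frac{\partial}{\partial\zeta_a}+X^{ab}\zeta_b+\ldots. \label{lift}
\end{equation}
The omitted terms are of higher order in $\zeta$, and their coefficients are $\psi$ and nested
commutators of $X$ and $\psi$. The resulting superfields $X(\zeta)$ and $\psi(\zeta)$ reduce to the
given solution at $\zeta=0$.

Taking $X_\mu=i\partial_\mu+A_\mu$ gives the ten-dimensional theory. Its dimensional reductions are
covered as well, down to the matrix model of~\cite{IKKT}.

\subsection{Plane waves}
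\label{sec:waves}

The color-ordered expansion in plane waves~\cite{BerendsGiele,RoslySelivanov} can be written as a
matrix solution of \eqref{eom}. Choose points $x_0,\ldots,x_m$ such that the momenta
$p_i=x_i-x_{i-1}$ are null and all other separations are not. Let $X^\mu$ and $\psi$ be lower
triangular matrices with
\begin{equation}
(X^\mu,\psi)_{ii}=(x_i^\mu,0),\qquad (X^\mu,\psi)_{i,i-1}=(\epsilon_i^\mu,\chi_i)\equiv\Phi_i .
\end{equation}
The subdiagonal entries of \eqref{eom} say that $\Phi_i$ is an on-shell polarisation for the
momentum $p_i$. For $i-j\geq2$ and $K=x_i-x_j$ the Yang-Mills equation reads
\begin{equation}
K^2X^\mu_{ij}-K^\mu\,K\cdot X_{ij}=J^\mu_{ij}, \label{BG}
\end{equation}
where $J_{ij}$ is built from entries closer to the diagonal. The Dirac equation is similar. In the
gauge $K\cdot X_{ij}=0$ this is the Berends-Giele recursion.

Now let $P=x_m-x_0$ become null. Only the corner entry becomes singular. If $e\cdot P=0$, then
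\begin{equation}
\lim_{P^2\to0}P^2\,e\cdot X_{m0}=e\cdot J_{m0}=A_n(\Phi_1,\ldots,\Phi_m,e),\qquad n=m+1.
\label{LSZ}
\end{equation}
This is the partial amplitude whose last leg is a gluon with momentum $p_n=-P$ and polarisation
$e$. Our amplitudes do not include the momentum-conserving delta function.

We will need \eqref{LSZ} in slightly greater generality. The entries below the diagonal may be
operators, provided that the factors in $A_n$ are ordered as $\Phi_m\cdots\Phi_1$. Also, no gauge
condition is needed, as long as the corner has at most a simple pole and the other entries are
regular. Indeed, conjugation by unit triangular matrices imposes the gauge condition on all entries
other than the corner, working outwards from the diagonal. This conjugation is regular at $P^2=0$,
and it changes neither the $\Phi_i$ nor the residue of the corner. Contracting \eqref{BG} with $e$
then gives \eqref{LSZ}.

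\section{Symmetries}
\label{sec:symmetries}

\subsection{Symmetry of the constraints}

Extend \eqref{main} to products by the Leibniz rule. We must show that the variation of
$\{\theta^a,\theta^b\}$ contains no five-form. From \eqref{constraint},
\begin{equation}
4\{\theta^a,\delta\theta^b\}=(Q^aX^{bc})(v\theta)_c+2(XvX)^{ba}.
\end{equation}
Adding the same expression with $a$ and $b$ exchanged, and using \eqref{jacobi}, we obtain
\begin{equation}
4\,\delta\{\theta^a,\theta^b\}=-(Q^cX^{ab})(v\theta)_c+2(XvX)^{ab}+2(XvX)^{ba}.
\end{equation}
The first term is a vector in the indices $ab$. The other two add up to
$2X_\mu X_\nu(\ts^\mu v\ts^\nu+\ts^\nu v\ts^\mu)^{ab}$, which is a vector by \eqref{triple}. Hence
\emph{the transformation \eqref{main} preserves the constraints in every associative superalgebra},
and
\begin{equation}
\delta X^\mu=\half\{v\cdot X,X^\mu\}-\half v^\mu X^2-\tfrac18(Q^aX^\mu)\,v_{ab}\,\theta^b .
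\label{deltaX}
\end{equation}
For commuting $X^\mu$ and $\psi=0$ this is the special conformal transformation
$\delta x=\half xvx$.

For supermatrices of fixed size, \eqref{main} is a polynomial vector field that preserves the ideal
of the constraints, so its local flow maps exact solutions to exact solutions. We show in
Appendix~\ref{app:algebra} that the ten transformations commute up to a conjugation, that is, up to
a gauge transformation.

It is helpful to compare $\delta$ with the linear symmetry
\begin{equation}
L(x):\quad\theta\mapsto\half\,xv\,\theta,\qquad
X^\mu\mapsto (v\cdot x)X^\mu+x^\mu\,v\cdot X-v^\mu\,x\cdot X, \label{L}
\end{equation}
where $x$ is a numerical vector. This is a Lorentz transformation combined with a dilatation by
$v\cdot x$, under which $\theta$, $X$ and $\psi$ have weights $\frac12$, $1$ and $\frac32$. It obeys
$[L(x),Q]=\half xvQ$.

\subsection{Component fields}

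To remove the bare $\theta$ from \eqref{deltaX}, define for any $f$ of parity $s=(-1)^{|f|}$
\begin{equation}
\delta f=\Delta f-\tfrac s8\,(Q^af)\,v_{ab}\,\theta^b . \label{defDelta}
\end{equation}
Then $\Delta$ has three properties:
\begin{align}
\Delta X^\mu&=\half\{v\cdot X,X^\mu\}-\half v^\mu X^2, \label{D1}\\
\Delta(fg)&=(\Delta f)g+f\Delta g-\tfrac s8\,v_{ab}\,(Q^af)(Q^bg), \label{D2}\\
\Delta Q^af&=Q^a\Delta f+\tfrac14\{X^{ab},v_{bc}Q^cf\}. \label{D3}
\end{align}
The first is \eqref{deltaX}. The second follows from the Leibniz rule for $\delta$ on moving the
$\theta$ in $\delta f$ to the right of $g$. For the third, $\delta(Q^af)$ is the sum of
\begin{align}
[\delta\theta^a,f\}&=\tfrac14X^{ab}v_{bc}Q^cf+\tfrac s4[X^{ab},f](v\theta)_b,\nonumber\\
Q^a\delta f&=Q^a\Delta f+\tfrac14(v_{bc}Q^cf)X^{ab}-\tfrac s8(Q^aQ^bf)(v\theta)_b .\nonumber
\end{align}
By \eqref{jacobi} the terms ending in $\theta$ combine into $\frac s8(Q^bQ^af)(v\theta)_b$, which is
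the term that \eqref{defDelta} requires for $Q^af$.

Setting $f=X^\mu$ in \eqref{D3} expresses $\Delta\psi$ as a bilinear in $X$ and $\psi$. Thus
$\Delta$ acts on polynomials in the component fields. Since every solution of \eqref{eom} lifts to
superspace, it maps the field equations to consequences of the field equations. This is the
ten-dimensional counterpart of the level-one momentum of~\cite{BGR}. Its bilocal term is the price
of eliminating $\theta$.

The rest of the conformal generators are visible here too. The shift $X\to X+a$ preserves
\eqref{eom} and commutes with $Q$. By \eqref{D1}--\eqref{D3}, its commutator with $\Delta$ is
$L(a)$.

\subsection{Symmetry of amplitudes}

We now lift the solution of section~\ref{sec:waves} to superspace, choosing $x_0=0$. The diagonal
entries of $\theta^a$ are $D_i^a=\partial/\partial\zeta_a+x_i^{ab}\zeta_b$, and its other entries
are functions of $\zeta$.

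To first order in $t$, the fields $X+t\,\delta X$ and $\psi+t\,\delta\psi$ are again a triangular
solution of \eqref{eom}, whose entries are now differential operators in $\zeta$. Because $QX$ and
$Q\psi$ vanish on the diagonal, the new diagonal entries are $x_i+\half t\,x_ivx_i$ and $0$. So
\eqref{LSZ} holds for the new solution, and we may equate the variations of its two sides. We let
both sides act on the constant function and then set $\zeta=0$. Every term that ends in $D_0$ drops
out.

\subsubsection{The residue}

Let $R^\mu=\lim P^2X^\mu_{m0}$, so that $P\cdot R=0$. We have $\delta P^2=(v\cdot P)P^2$. On shell
$\delta P=(v\cdot P)P$, so $e$ can be held fixed.

Apart from a term ending in $D_0$, the only singular contribution to the corner of \eqref{deltaX}
comes from multiplying $X_{m0}$ by a diagonal entry. This contribution is $L(P/2)$ acting on the
vector $X_{m0}$. Since $e\cdot P=P\cdot R=0$, the left side of \eqref{LSZ} varies by
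\begin{equation}
(1+\half)(v\cdot P)\,e\cdot R=\tfrac32(v\cdot P)A_n . \label{left}
\end{equation}

\subsubsection{The external states}

Let $L_i$ denote $L(\bar x_i)$ acting on the momentum and polarisation of leg $i$, where
$\bar x_i=\half(x_{i-1}+x_i)$. Let $Q_i$ be the linearised supersymmetry \eqref{susy} of that leg.
On gauge-invariant functions
\begin{equation}
\{Q_i^a,Q_j^b\}=2\delta_{ij}\,p_i^{ab},\qquad [L_i,Q_i]=\half\bar x_iv\,Q_i. \label{onebody}
\end{equation}

The momenta vary by $\delta x_i-\delta x_{i-1}=L_ip_i$. The subdiagonal entry of \eqref{D1} is
$L_i\epsilon_i$. On the subdiagonal, \eqref{D3} becomes the second relation in \eqref{onebody}, so
the entry of $\Delta\psi$ is $L_i\chi_i$. Therefore
\begin{equation}
\delta\Phi_i=L_i\Phi_i-\tfrac s8\,(Q_i^a\Phi_i)\,v_{ab}\,D^b_{i-1}.
\end{equation}

Insert this into the product $\Phi_m\cdots\Phi_1$ and move $D$ to the right until it becomes $D_0$.
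Passing leg $j$ produces the graded commutator $D_j\Phi_j\mp\Phi_jD_{j-1}$. This equals $Q_j\Phi_j$
up to a shift of $\epsilon_j$ along $p_j$, to which the amplitude is insensitive. As in \eqref{D2},
each pair $j<i$ thus contributes $-\frac18Q_ivQ_j=\frac18Q_jvQ_i$. Comparing with \eqref{left},
\begin{equation}
\Big[\sum_{i\leq m}L_i+\tfrac18\sum_{j<i\leq m}Q_jvQ_i\Big]A_n=\tfrac32(v\cdot P)A_n .
\label{rooted}
\end{equation}

\subsubsection{Completing the proof}

Define
\begin{equation}
C_v=\sum_{i=1}^nL_i+\tfrac18\sum_{j<i\leq n}Q_jvQ_i,\qquad x_n=x_0=0. \label{C}
\end{equation}
This contains two more terms than the operator in \eqref{rooted}. The first is $L_n$, which rescales
$e$ by $\half v\cdot P$ up to a gauge transformation. The second is evaluated using the ordinary
supersymmetry of the amplitude:
\begin{equation}
\tfrac18\sum_{j\leq m}Q_jvQ_n\,A_n=\tfrac18Q_nvQ_n\,A_n=-2(v\cdot P)A_n .
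\end{equation}
As $\frac32+\frac12-2=0$, all components of $C_vA_n$ in which leg $n$ is a gluon vanish.

For the remaining components, introduce the operators
\begin{equation}
\vartheta_k=\half\sum_{j\leq k}Q_j-\half\sum_{j>k}Q_j,\qquad k=0,\ldots,n. \label{vartheta}
\end{equation}
They obey $Q_k=\vartheta_k-\vartheta_{k-1}$ and $\vartheta_n=-\vartheta_0$. From \eqref{onebody},
\begin{equation}
[C_v,Q_k]=\half\bar x_kv\,Q_k+\tfrac14p_kv\,(\vartheta_k+\vartheta_{k-1})
=\half\left(x_kv\,\vartheta_k-x_{k-1}v\,\vartheta_{k-1}\right).
\end{equation}
Summing over $k$ shows that $C_v$ commutes with the total supercharge, and that
\begin{equation}
[C_v,\vartheta_k]=\half\,x_kv\,\vartheta_k . \label{Ctheta}
\end{equation}
So $B=C_vA_n$ obeys $Q_nB=-\sum_{j<n}Q_jB$. Leg $n$ is a gluon on the left of this equation and a
gluino on the right. Hence $Q_nB=0$, which forces $B=0$ by \eqref{onebody}. We conclude that
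\begin{equation}
C_vA_n=0. \label{ward}
\end{equation}

The operator \eqref{C} is the generator of~\cite{CO}; the diagonal terms
$\frac1{16}Q_ivQ_i=v\cdot p_i$ included there sum to zero. Their theorem is therefore the special
case of \eqref{main} obtained from one residue of one family of solutions.

\subsection{Finite transformations}

In four and six dimensions, finite transformations act on anticommuting dual
coordinates~\cite{DHKS,DennenHuang}. The covariant ten-dimensional formalism has no such
coordinates. Instead $Q_i^a=\lambda^a_{i\alpha}\Gamma_{i\alpha}$, where
$p_i^{ab}=\lambda^a_{i\alpha}\lambda^b_{i\alpha}$ and $\alpha=1,\ldots,8$. In a normalised basis of
polarisations, the $16^n$ components of $A_n$ form a spinor of the Clifford algebra generated by
the $8n$ matrices $\Gamma_{i\alpha}$~\cite{CO}. We will see that the operators \eqref{vartheta} can
take the place of the missing coordinates.

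A connected conformal transformation $g:x\mapsto x'$ acts on separations as
\begin{equation}
x_j'-x_k'=S(x_j)\,(x_j-x_k)\,S(x_k)^T, \label{S}
\end{equation}
where $S(x)$ is a Lorentz transformation multiplied by a scale factor $\Omega(x)^{1/2}$. For a
special conformal transformation,
\begin{equation}
x'=S(x)\,x,\qquad S(x)=(1-\half xv)^{-1},\qquad \Omega(x)^{-1}=1-v\cdot x+\tfrac14v^2x^2 .
\end{equation}

The key observation is that \eqref{onebody} and momentum conservation give
\begin{equation}
\{\vartheta_j^a,\vartheta_k^b\}=(x_j-x_k)^{ab},\qquad j\leq k. \label{thetaalgebra}
\end{equation}
By \eqref{S}, the operators
\begin{equation}
\vartheta_k'=S(x_k)\,\vartheta_k
\end{equation}
obey the same relations with $x$ replaced by $x'$, and still satisfy $\vartheta_n'=-\vartheta_0'$.
Their differences $Q_k'=\vartheta_k'-\vartheta_{k-1}'$ then obey
$\{Q_j',Q_k'\}=2\delta_{jk}p_k'$.

The $Q'$ span the same space as the $\Gamma$, on which the anticommutator is nondegenerate. It
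follows that $Q_k'=\lambda'_{k\alpha}\Gamma'_{k\alpha}$, where $\lambda_k'$ are spinors for $p_k'$
and the $\Gamma'$ are obtained from the $\Gamma$ by a rotation in $8n$ dimensions. Let
$U_g\in\mathrm{Spin}(8n)$ be the lift of this rotation,
\begin{equation}
U_g^{-1}\,\Gamma_{k\alpha}\,U_g=\Gamma'_{k\alpha},
\end{equation}
with its sign fixed by continuity from the identity. We claim that
\begin{equation}
A_n(x')=\frac{\Omega(x_0)^4}{\Omega(x_1)\cdots\Omega(x_n)}\;U_g\,A_n(x), \label{finite}
\end{equation}
where $x_0=x_n$ is now arbitrary.

Both $U_g$ and the prefactor respect composition, so it suffices to check generators. Translations
act trivially. For Lorentz transformations $U_g$ is the usual product of little group rotations.
For dilatations \eqref{finite} says that $A_n$ has dimension $4-n$.

For an infinitesimal special conformal transformation we may translate to $x_0=0$. Then
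\eqref{finite} states that $\nabla+\sum_iv\cdot x_i$ annihilates $A_n$. Here $\nabla$ is the
derivative along $\delta x_i$ plus an antisymmetric bilinear in the $\Gamma$, chosen so that
$[\nabla,\vartheta_k]=\half x_kv\vartheta_k$. This condition determines the bilinear uniquely.

Now consider $C_v$ in the normalised basis. Each $L_i$ is the sum of a derivative, a little group
rotation and the number $v\cdot\bar x_i$. The little group rotations and the terms $Q_jvQ_i$ are
antisymmetric bilinears in the $\Gamma$. By \eqref{Ctheta} it follows that
$C_v=\nabla+\sum_iv\cdot x_i$, and \eqref{finite} follows from \eqref{ward}.

As an example, take $u^2=1$ and compose a translation by $-u$, a special conformal transformation
with $v_\mu=-2u_\mu$, and another translation by $-u$. The result is the inversion, combined with
the reflection that restores the chirality of the spinors:
\begin{equation}
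x'=-u\,x^{-1}u,\qquad \vartheta_k'=u\,x_k^{-1}\vartheta_k,\qquad
A_n(x')=\frac{x_1^2\cdots x_n^2}{(x_0^2)^4}\;U\,A_n(x).
\end{equation}

\subsection{Gravitons}

Consider $n$ gauge multiplets in a single trace, together with one state of the $\mathcal N=1$
supergravity multiplet with null momentum $q$. The polarisation of this state is the product of a
gauge multiplet polarisation and a vector $e$ with $e\cdot q=0$. Set $x_k=p_1+\ldots+p_k$, so that
now $x_n=-q$. The tree amplitude is
\begin{equation}
\mathcal M=\sum_{k=1}^n(e\cdot x_k)\,A_{(k)},\qquad A_{(k)}=A(1,\ldots,k,q,k+1,\ldots,n).
\label{ST}
\end{equation}
This formula is due to Stieberger and Taylor~\cite{StiebergerTaylor}; its validity for complete
ten-dimensional multiplets is explained in~\cite{Schlotterer}.

Let $C_q$ be the operator \eqref{C} with $v_\mu=q_\mu$, built from these $x_k$ and acting only on
the $n$ colored legs. We compare it with the full generator that annihilates $A_{(k)}$. The legs
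after $k$ have their region momenta shifted by $q$, but $L(x+q)=L(x)$ when $v_\mu=q_\mu$. The
bilocal terms involving the extra leg vanish, because $v\,Q_q=0$ by the Weyl equation. The one-body
term of that leg fixes $q$, commutes with $Q_q$, and rescales a gluon polarisation by $q\cdot x_k$
up to a gauge transformation. It is therefore the number $q\cdot x_k$ on the whole multiplet. Thus
\begin{equation}
C_qA_{(k)}=-(q\cdot x_k)A_{(k)}. \label{weight}
\end{equation}
Since $\delta(e\cdot x_k)=(q\cdot x_k)(e\cdot x_k)$, every term in \eqref{ST} is invariant, and
\begin{equation}
C_q\,\mathcal M=0 .
\end{equation}
This is a ten-dimensional, all-multiplicity instance of the directional dual conformal symmetry
found for nonplanar integrals~\cite{BEIZ} and lightlike form factors~\cite{GWY}.

Equation \eqref{weight} has a second consequence. Acting with $C_q$ on the photon decoupling
identity $\sum_kA_{(k)}=0$ gives $\sum_k(q\cdot x_k)A_{(k)}=0$. The fundamental BCJ
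relation~\cite{BCJ} is thus the dual conformal variation of photon decoupling.

\section{Gauge Groups}
\label{sec:groups}

The transformation \eqref{main} multiplies covariant derivatives, so it does not preserve the class
of gauge fields on spacetime with a fixed gauge group. We now ask whether the symmetry can
nevertheless act on the S-matrix of such a theory.

\subsection{Generators with color}

Let $\mathfrak g$ be a simple gauge algebra and let $n\geq4$. The full amplitude is~\cite{DDM}
\begin{equation}
\mathcal A_n=\sum_{\tau\in S_{n-2}}c_\tau\,A(1,\tau,n),\qquad
c_\tau=\mathrm{Tr}\big([\ldots[[t_1,t_{\tau(2)}],t_{\tau(3)}],\ldots,t_{\tau(n-1)}]\,t_n\big).
\end{equation}
The $c_\tau$ lie in the color space, by which we mean the invariant tensors with $n$ adjoint
indices. Modulo antisymmetry and the Jacobi identity, they form a basis for the color factors of
cubic trees. A linear relation among them is therefore the same as a multilinear Lie identity of
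degree $n-1$: a nonzero combination of nested commutators that vanishes on all elements of
$\mathfrak g$.

By an \emph{extension} of the dual conformal generator we mean a family of operators
\begin{equation}
\mathcal C_v=\sum_i\delta_vp_i\cdot\frac{\partial}{\partial p_i}+M_v,
\end{equation}
linear in $v$, with the following properties.
\begin{enumerate}
\item The $\delta_vp_i$ are Lorentz covariant homogeneous quadratic polynomials in the momenta, and
they preserve masslessness and momentum conservation. Their coefficients are matrices on the color
space, Hermitian for some positive inner product.
\item $M_v$ is an arbitrary matrix in color and polarisation, depending on the momenta and regular
at generic points of every factorisation channel.
\item $[\mathcal C_v,\mathcal C_w]=0$ and $\mathcal C_v\mathcal A_n=0$.
\end{enumerate}
The generator of~\cite{CO} has these properties, with matrices that are diagonal in the orderings.
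Here we assume neither a notion of ordering nor a bilocal form. We call an extension \emph{trivial}
if, on the color components present in $\mathcal A_n$, the variation $\delta_vp_i$ is an overall
Lorentz transformation and dilatation.

Our result is that \emph{a nontrivial extension exists if and only if the $c_\tau$ are linearly
independent}.

One direction is immediate. If the $c_\tau$ are independent, choose an inner product in which they
are orthogonal. Let $\mathcal C_v$ act on the coefficient of $c_\tau$ as the generator \eqref{C} for
the ordering $(1,\tau,n)$, and as zero on the orthogonal complement.

\subsection{The obstruction}

We now prove the converse. We may take $n\geq6$, since section~\ref{sec:identities} shows that the
$c_\tau$ are always independent for $n\leq5$. For a set $I$ of legs we write
$s_I=(\sum_{i\in I}p_i)^2$. The facts about kinematics and factorisation that we use are collected
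in Appendix~\ref{app:poles}.

\subsubsection{Variation of the momenta}

Let $E$ be the space of linear combinations of the momenta, modulo their sum, and choose a basis
$\alpha_r$ of $E$ with $\alpha_1=p_i$. Lorentz covariance gives
$\delta_vp_i=\sum_r(v\cdot\alpha_r)\beta_r+\kappa\,v$, where the $\beta_r$ are linear in the
momenta and $\kappa$ is a quadratic scalar. The mass-shell condition requires $\beta_r\cdot p_i=0$,
and hence $\beta_r\propto p_i$, for $r\neq1$. It also requires $\kappa=-\beta_1\cdot p_i$. So
\begin{equation}
\delta_vp_i=(v\cdot a_i)\,p_i+(v\cdot p_i)\,y_i-(y_i\cdot p_i)\,v, \label{general}
\end{equation}
with $a_i$ and $y_i$ linear in the momenta. We are free to shift $a_i$ and $y_i$ by opposite
multiples of $p_i$.

Momentum conservation requires $\sum_iy_i\cdot p_i=0$, and
$\sum_i(a_i\otimes p_i+p_i\otimes y_i)=0$ in $E\otimes E$. The first condition says that the
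symmetric part of $\sum_ip_i\otimes y_i$ is a combination of the $p_i\otimes p_i$. We remove it
using the freedom just mentioned. The second condition then reads
$\sum_i(a_i-y_i)\otimes p_i=0$. Therefore
\begin{equation}
y_i=\sum_jb_{ij}\,p_j,\qquad b_{ij}=-b_{ji},\qquad a_i=y_i+a,
\end{equation}
where the $b_{ij}$ are Hermitian color matrices.

The common vector $a$ generates an overall dilatation. A change $b_{ij}\to b_{ij}+r_j-r_i$ shifts
all the $y_i$ equally, which adds an overall Lorentz transformation and dilatation. The remaining
information is carried by the totally antisymmetric combinations
\begin{equation}
\omega_{ijk}=b_{ij}+b_{jk}+b_{ki}.
\end{equation}
The extension is trivial precisely when all $\omega_{ijk}$ annihilate $\mathcal A_n$.

\subsubsection{Color sectors}

Next we show that the $\omega_{ijk}$ commute. The second-order part of
$[\mathcal C_v,\mathcal C_w]=0$ says that the matrices $\sum_i\xi_i\cdot\delta_vp_i$ and
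$\sum_i\xi_i\cdot\delta_wp_i$ commute for all vectors $\xi_i$. Let only six of the momenta be
nonzero, including $p_i$ and $p_k$. Take $v$ and $w$ to be non-null and orthogonal to each other
and to all the momenta. Setting $\xi_i=v$, $\xi_k=w$ and the other $\xi$ to zero, we find from
\eqref{general} that
\begin{equation}
\Big[\sum_jb_{ij}\,p_i\cdot p_j,\ \sum_lb_{kl}\,p_k\cdot p_l\Big]=0 .
\end{equation}

The invariants $p_i\cdot p_j$ sum to zero, and so do the $p_k\cdot p_l$. Apart from this, and from
sharing $p_i\cdot p_k$, they are independent variables. Comparing coefficients, every difference
$b_{ij}-b_{ij'}$ of off-diagonal entries in row $i$ commutes with every such difference in a row
$k\neq i$.

Two differences in the same row commute as well, because one of them can be expressed through other
rows:
\begin{equation}
b_{ij}-b_{ij'}=(b_{jk}-b_{ji})+(b_{kj}-b_{kj'})+(b_{j'i}-b_{j'k}).
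\end{equation}
Finally, $2\omega_{ijk}=(b_{ij}-b_{ik})+(b_{jk}-b_{ji})+(b_{ki}-b_{kj})$. So the $\omega_{ijk}$ are
commuting Hermitian matrices, and the color space splits into sectors in which they are real
numbers.

\subsubsection{Poles}

If the extension is nontrivial, then $\mathcal A_n$ has a component in a sector with
$\omega\neq0$. Choose a linear functional $W$ on the color space that vanishes on the other sectors
and for which $B=W(\mathcal A_n)\neq0$.

Overall Lorentz transformations and dilatations act on $\mathcal A_n$ without derivatives. We absorb
them into $M_v$, which amounts to setting $a=0$ and $b_{ij}=\omega_{ijn}$. The Ward identity becomes
\begin{equation}
\sum_i\delta_vp_i\cdot\frac{\partial B}{\partial p_i}=-W(M_v\mathcal A_n),
\end{equation}
where $\delta_vp_i$ now has numerical coefficients. The right side has at most simple poles. If $B$
has a pole at $s_I=0$, then $\delta_vs_I$ must vanish there, since otherwise the left side would
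have a double pole.

Let us test this condition with four nonzero momenta, labelled by $i,k\in I$ and $j,l\notin I$, and
with $p_i\cdot p_k=0$. Then $s_I=0$, and \eqref{general} gives
\begin{equation}
\delta_vs_I=2(\omega_{ikl}-\omega_{ikj})
\left[(v\cdot p_i)(p_j\cdot p_k)-(v\cdot p_k)(p_j\cdot p_i)\right].
\end{equation}
The bracket is generically nonzero for complex momenta. Hence a pole of $B$ in the channel $I$
implies
\begin{equation}
\omega_{ikj}=\omega_{ikl}\qquad\text{for all } i,k\in I \text{ and } j,l\notin I. \label{polecond}
\end{equation}
The same holds for the complement of $I$.

\subsubsection{Completing the proof}

Call a cubic tree \emph{active} if $W$ does not vanish on its color factor. There is at least one
active tree, and $B$ has a pole in every channel of every active tree (Appendix~\ref{app:poles}).

A vertex of an active tree divides the legs into three branches. By \eqref{polecond}, the number
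$\omega_{ijk}$ with one leg taken from each branch does not depend on which legs are taken. So each
vertex carries a number, whose sign depends on an orientation of its three branches. Any three legs
meet at a unique vertex, so these numbers are all the values of $\omega$.

Now take an internal edge, with branches $I_1,I_2$ at one end and $I_3,I_4$ at the other. By the
Jacobi identity, one of the other two ways of joining these branches also gives an active tree.
After exchanging $I_1$ and $I_2$ if necessary, that tree has the channel $I_2\cup I_3$. For
$i_r\in I_r$, condition \eqref{polecond} for this channel gives
\begin{equation}
\omega_{i_1i_2i_3}=\omega_{i_2i_3i_4}.
\end{equation}
The numbers at the two ends of the edge thus have the same absolute value. As $\omega\neq0$, none
of the vertices carries zero.

We can therefore draw the tree in the plane so that $\omega$ is positive for the clockwise
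orientation of every vertex. Then $\omega_{ijk}>0$ exactly when the legs $i,j,k$ appear clockwise.
This cyclic order is determined by $\omega$ alone, so all active trees are planar with respect to
one and the same order.

Relabel the legs so that this order is $1,\ldots,n$. Among the trees defining the $c_\tau$, only
the one with $\tau$ equal to the identity is planar. So $W$ is nonzero on exactly one $c_\tau$.
Permuting the legs $2,\ldots,n-1$ produces such a functional for every $\tau$. The $c_\tau$ are
therefore linearly independent, which is what we had to show.

\subsection{Polynomial identities}
\label{sec:identities}

The criterion can be made explicit with two classical theorems.

The theorem of Amitsur and Levitzki~\cite{AmitsurLevitzki} states that $N\times N$ matrices obey no
multilinear identity of degree less than $2N$, and that in degree $2N$ the only identity is the
vanishing of the fully antisymmetrised product. A multilinear Lie identity of $\mathfrak{su}(N)$
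holds for all $N\times N$ matrices, since multiples of the unit matrix drop out of commutators. It
cannot be fully antisymmetric in three or more variables, by the Jacobi identity. So there is no
Lie identity of degree at most $2N$. Every simple algebra contains $\mathfrak{su}(2)$, and hence has
no Lie identity of degree at most four.

Kostant's theorem~\cite{Kostant} states that if the $k$th power of every nilpotent element of
$\mathfrak g$ vanishes in some representation, then so does the antisymmetrised product of any $2k$
elements. In the adjoint representation we may take $k=2h-1$, where $h$ is the Coxeter number,
because the heights of the roots run from $1-h$ to $h-1$. For $n\geq4h$ we then get a relation
among the $c_\tau$ by antisymmetrising $4h-2$ consecutive middle legs. For $\mathfrak{su}(2)$,
which is three-dimensional, four legs suffice. In summary:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
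\hline
Gauge group & Extension exists & Only trivial extensions\\
\hline
SU(2) & $n\leq5$ & $n\geq6$\\
SU($N$) & $n\leq2N+1$ & $n\geq4N$\\
any simple group & $n\leq5$ & $n\geq4h$\\
\hline
\end{tabular}
\end{center}

\section{Discussion and Outlook}
\label{sec:discussion}

We have traced the dual conformal symmetry of ten-dimensional amplitudes to the transformation
\eqref{main} of the covariant derivatives. Its verification used only the Jacobi identity and the
fact that $xvx$ is a vector whenever $x$ is. The bilocal terms of the amplitude generator, and their
coefficient, arose from moving a single $\theta$ through a product of fields.

The same formula explains the role of color. It requires an associative product, so it is exact for
supermatrices of any size. Applied to a gauge field on spacetime, it turns first-order differential
operators into second-order ones, and so takes us out of the original theory. The partial amplitudes
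are insensitive to this, because they are the same for every algebra of color factors. A theory with
a fixed gauge group sees only certain combinations of them, and section~\ref{sec:groups} shows that
the generators are lost as soon as any combination is missing.

Several questions remain.
\begin{itemize}
\item Our criterion for gauge groups is exact, but we have located the threshold only for SU(2).
For SU($N$) the first multiplicity at which the generators fail lies between $2N+2$ and $4N$.
Finding it is equivalent to finding the lowest degree of a Lie identity of $\mathfrak{su}(N)$. We
have also not excluded operators outside the class of section~\ref{sec:groups}, such as operators of
higher order in derivatives.

\item We have integrated the symmetry on amplitudes, but we have no closed form for the flow of
\eqref{main} on a general solution. It would be interesting to see what this flow does to
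instantons or to backgrounds with constant field strength.

\item All our results are classical. It remains to be seen whether \eqref{main} can be used
directly in the path integral of the matrix model, or of the four-dimensional theory on its Coulomb
branch.
\end{itemize}

\appendix

\section{Commutator of two transformations}
\label{app:algebra}

Here we show that $[\delta_v,\delta_w]$ is a conjugation. Introduce
\begin{equation}
\Psi^{c|ab}=Q^cX^{ab},\qquad
Z_{cb}=(v\theta)_c(w\theta)_b-(w\theta)_c(v\theta)_b,\qquad N=vXw-wXv,
\end{equation}
so that $Z_{cb}-Z_{bc}=2N_{cb}$. Also let
\begin{equation}
Y^a=X^{bc}\left[(Xv)^a{}_c\,(w\theta)_b-(Xw)^a{}_c\,(v\theta)_b\right].
\end{equation}
When we apply \eqref{main} twice, the terms $XvXw\theta+XwXv\theta$ are symmetric in $v$ and $w$ and
drop out of the commutator. This leaves
\begin{equation}
16\,[\delta_v,\delta_w]\theta^a=Y^a-\half\Psi^{c|ab}Z_{cb}.
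\end{equation}

We compare this with $Q^a(X^{bc}Z_{cb})$. Using \eqref{jacobi} for the first term and
\eqref{constraint} for the second, its two terms are
\begin{align}
\Psi^{a|bc}Z_{cb}&=-2\Psi^{c|ab}Z_{cb}+2\Psi^{c|ab}N_{cb},\nonumber\\
X^{bc}\,Q^aZ_{cb}&=4Y^a-2N_{cb}\Psi^{c|ab}.
\end{align}
Hence
\begin{equation}
64\,[\delta_v,\delta_w]\theta^a=Q^a(X^{bc}Z_{cb})-2[\Psi^{c|ab},N_{cb}].
\end{equation}

Now $N=2v_\kappa X_\rho w_\lambda\sigma^{\kappa\rho\lambda}$ and
$\ts_\mu\sigma^{\kappa\rho\lambda}\ts^\mu=-4\ts^{\kappa\rho\lambda}$. With \eqref{susy} and the
Dirac equation, the last commutator is the $a$ component of
\begin{equation}
-8v_\kappa w_\lambda\,\ts^{\kappa\rho\lambda}[X_\rho,\psi]
=-8\big(v\cdot\ts\,[w\cdot X,\psi]-w\cdot\ts\,[v\cdot X,\psi]\big)
=8\,Q[v\cdot X,w\cdot X].
\end{equation}
We conclude that
\begin{equation}
[\delta_v,\delta_w]\theta^a=\tfrac1{64}\big[\theta^a,\ X^{bc}Z_{cb}-16[v\cdot X,w\cdot X]\big].
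\end{equation}

\section{Kinematics and factorisation}
\label{app:poles}

Section~\ref{sec:groups} treats the momenta as complex. It uses the fact that the on-shell variety,
and its intersection with each locus $s_I=0$, are irreducible, with all polynomial relations
generated by the defining quadrics.

To see this, order the legs so that $I$ is consecutive. The conditions then make the sides of a
polygon null, together with one diagonal in the second case. The vertices can be added one at a
time so that each is restricted to at most two light cones. In ten dimensions, two light cones with
distinct tips meet in an irreducible variety, and do so transversally at its generic point.
Coincident tips remove one equation but occur only in high codimension, so they give no further
component. We thus have an irreducible complete intersection that is generically reduced, and
therefore reduced.

This allows us to specialise polynomial identities to configurations in which some momenta vanish.
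Moreover, ten-dimensional vectors obey no Gram identity of the low degrees we encountered. The only
relations among our covariant polynomials are therefore those that follow from $p_i^2=0$ and
$\sum_ip_i=0$.

It remains to show that if $W$ is nonzero on a cubic tree $T$, then $B=W(\mathcal A_n)$ is nonzero
and has a pole in every channel of $T$. We use induction on $n$, for arbitrary functionals on trees
that obey antisymmetry and the Jacobi identity. The case $n=3$ is clear.

Let legs 1 and 2 meet at a vertex of $T$. The residue of $B$ at $s_{12}=0$ is the three-point
amplitude glued to an $(n-1)$-point combination $B'$. The functional defining $B'$ is the
restriction of $W$ to trees containing that vertex, and it is nonzero on the reduced tree. The
three-point amplitude is a nonzero supersymmetric map into the irreducible multiplet of the
intermediate particle, so it is onto. The residue is therefore nonzero and has all the poles of
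$B'$. By induction these include every other channel $I$ of $T$.

At a generic point of $s_{12}=s_I=0$ no third channel vanishes. Indeed, a channel that does not
separate legs 1 and 2 is a different channel of $B'$, and one that separates them varies with $p_1$
at fixed $p_1+p_2$. So if $B$ had no pole in $s_I$, then $s_{12}B$ would be regular at that point.
This contradicts the pole of the residue, and completes the induction.

\begin{thebibliography}{99}

\bibitem{DHSS} J.~M.~Drummond, J.~Henn, V.~A.~Smirnov and E.~Sokatchev, hep-th/0607160.

\bibitem{AldayMaldacena} L.~F.~Alday and J.~Maldacena, arXiv:0705.0303.

\bibitem{DHKS} J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, arXiv:0807.1095.

\bibitem{BHT} A.~Brandhuber, P.~Heslop and G.~Travaglini, arXiv:0807.4097.

\bibitem{DHP} J.~M.~Drummond, J.~M.~Henn and J.~Plefka, arXiv:0902.2987.

\bibitem{CO} S.~Caron-Huot and D.~O'Connell, JHEP {\bf 08} (2011) 014, arXiv:1010.5487.

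\bibitem{DennenHuang} T.~Dennen and Y.-t.~Huang, arXiv:1010.5874.

\bibitem{Bern6d} Z.~Bern, J.~J.~Carrasco, T.~Dennen, Y.-t.~Huang and H.~Ita, arXiv:1010.0494.

\bibitem{Huang} Y.-t.~Huang, arXiv:1104.2021.

\bibitem{PSV} J.~Plefka, T.~Schuster and V.~Verschinin, JHEP {\bf 01} (2015) 098, arXiv:1405.7248.

\bibitem{BGR} N.~Beisert, A.~Garus and M.~Rosso, arXiv:1701.09162 and arXiv:1803.06310.

\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 266} (1986) 245.

\bibitem{HarnadShnider} J.~Harnad and S.~Shnider, Commun.\ Math.\ Phys.\ {\bf 106} (1986) 183.

\bibitem{MovshevSchwarz} M.~V.~Movshev and A.~Schwarz, arXiv:0910.0620.

\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya, hep-th/9612115.

\bibitem{BerendsGiele} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B {\bf 306} (1988) 759.

\bibitem{RoslySelivanov} A.~A.~Rosly and K.~G.~Selivanov, hep-th/9611101.

\bibitem{StiebergerTaylor} S.~Stieberger and T.~R.~Taylor, arXiv:1606.09616.

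\bibitem{Schlotterer} O.~Schlotterer, JHEP {\bf 11} (2016) 074, arXiv:1608.00130.

\bibitem{BEIZ} Z.~Bern, M.~Enciso, H.~Ita and M.~Zeng, arXiv:1709.06055.

\bibitem{GWY} Y.~Guo, L.~Wang and G.~Yang, arXiv:2209.06816, and references therein.

\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, arXiv:0805.3993.

\bibitem{DDM} V.~Del Duca, L.~J.~Dixon and F.~Maltoni, hep-ph/9910563.

\bibitem{AmitsurLevitzki} A.~S.~Amitsur and J.~Levitzki, Proc.\ Amer.\ Math.\ Soc.\ {\bf 1} (1950) 449.

\bibitem{Kostant} B.~Kostant, Adv.\ Math.\ {\bf 40} (1981) 155.

\end{thebibliography}

\end{document}
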